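\documentclass[12pt]{article}

\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sht}{\mathrm{ht}^{\mathrm{s}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\O}{\mathcal{O}}

\title{Quasi-$F$-split products and perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix a prime $p$.
A scheme $X$ of characteristic $p$ is \textit{$F$-split}, in the sense of Mehta and Ramanathan \cite{MR}, when the Frobenius map $\O_X\to F_*\O_X$ has an $\O_X$-linear retraction.
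Yobuko \cite{Yob19} relaxed this condition by means of Witt vectors of length $n$ and arrived at \textit{$n$-quasi-$F$-splitting}.
In \cite{Yob23} he compared the two conditions with ordinarity and the Hodge-Witt property.
By a theorem of Ekedahl \cite{Eke}, a product of two smooth proper varieties is Hodge-Witt precisely when both are Hodge-Witt and at least one is ordinary.
The main theorem of \cite{Yob23} is the counterpart of this for splittings.
We give a short proof of it, in a more general form.

\begin{theorem}[Theorem \ref{product}, Theorem \ref{factors}]\label{main}
Let $X$ and $Y$ be nonempty schemes over a perfect field $k$ of characteristic $p$, and let $n\geq1$.
\begin{enumerate}
\item Suppose that $X$ is $F$-split and that $Y$ is $n$-quasi-$F$-split. Then $X\times_kY$ is $n$-quasi-$F$-split.
\item Suppose that $X\times_kY$ is $n$-quasi-$F$-split. Then so are $X$ and $Y$. If moreover $X$ or $Y$ is quasi-compact, then at least one of them is $F$-split.
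\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{Yob23}, where (2) is proved when the factors are both affine, noetherian and $F$-finite, or both proper and geometrically connected.
Kawakami, Takamatsu and Yoshikawa had earlier obtained results of this kind from their Fedder type criterion, with (2) restricted to complete intersections \cite[Propositions 4.5 and 4.6]{KTY}.

For (1), Yobuko uses the theorem of Antieau and Nikolaus \cite{AN} which presents $W(A\otimes_kB)$ as a completed tensor product of Cartier modules, and he defines a splitting on generators.
The same presentation is used in the recent work \cite{IY}.
We instead replace $X$ by its perfection, which is harmless because $X$ is $F$-split.
When $X$ is perfect, a splitting of $Y$ simply pulls back to the product.

For (2), we keep Yobuko's key observation that $V(x)V(y)$ is divisible by $p$.
He applies it in two separate arguments, one through the purity criterion of Hochster and Roberts \cite{HR}, and one through Serre duality, the K\"unneth formula and \v{C}ech cocycles.
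We apply it to the given splitting itself: if $Y$ is not $F$-split, then composing with a suitable linear form on $\Gamma(Y,\O_Y)$ produces an $F$-splitting of $X$.
Both parts thus need only the basic rules for Witt vectors and linear algebra over $k$.

The paper \cite{Yob23} also computes the quasi-$F$-split height of abelian varieties.
That result is independent of Theorem \ref{main}.
In \S\ref{abelian-section} we recover it from the same Witt vector identities and the classical description of $H^1(X,W\O_X)$.

In what follows, $k$ is a perfect field of characteristic $p$.
Schemes, algebras, products and tensor products are taken over $k$.
An algebra or a scheme is \textit{perfect} if its Frobenius is an isomorphism.

\section{Preliminaries}\label{prelim}

This section fixes notation and recalls some standard facts.
Let $n\geq 1$ and let $A$ be an algebra.
The ring $W_n(A)$ carries a ring endomorphism $F$ and an additive endomorphism $V$,
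\[
F(a_0,\dots,a_{n-1})=(a_0^p,\dots,a_{n-1}^p),\qquad
V(a_0,\dots,a_{n-1})=(0,a_0,\dots,a_{n-2}),
\]
and they satisfy
\begin{equation}\label{identities}
FV=VF=p,\qquad V(x)\,y=V(x\,F(y)),\qquad\text{hence}\quad V(x)V(y)=pV(xy).
\end{equation}
Write $[a]=(a,0,\dots,0)$ and put $Q(A):=W_n(A)/p$, leaving $n$ out of the notation.
Since $FV=p$, the map $F$ induces a ring homomorphism
\[
s\colon A=W_n(A)/VW_n(A)\longrightarrow Q(A),\qquad a\longmapsto[a^p].
\]
We always regard $Q(A)$ as an $A$-algebra, and so as a $k$-vector space, through $s$.
The construction commutes with localization and defines a quasi-coherent $\O_X$-algebra $Q_X=F_*(W_n\O_X/p)$ on every scheme $X$.
A morphism $h\colon Z\to X$ induces a map of $\O_X$-algebras $Q_X\to h_*Q_Z$.

\begin{definition}[cf.\ {\cite[\S2]{Yob23}}]
A scheme $X$ is \textit{$n$-quasi-$F$-split} if there is an $\O_X$-linear map $\phi\colon Q_X\to\O_X$ with $\phi(1)=1$.
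We call $\phi$ a \textit{splitting} of $X$.
The least such $n$ is the \textit{height} $\sht(X)$, which is $\infty$ if there is none.
Schemes of finite height are called \textit{quasi-$F$-split}, and those of height one are the $F$-split schemes.
\end{definition}

Let $Q^i(A)\subset Q(A)$ be the image of $V^iW_n(A)$, so that $Q^0(A)=Q(A)$ and $Q^n(A)=0$.
By \eqref{identities}, the ideal $pW_n(A)$ consists of the vectors $(0,a_0^p,\dots,a_{n-2}^p)$, and $[a^p]\,V^i[b]=V^i[a^{p^{i+1}}b]$.
Therefore $b\mapsto V^i[b]$ gives isomorphisms of $A$-modules
\begin{equation}\label{graded}
F_*A\simeq Q^0(A)/Q^1(A),\qquad
F_*^{i+1}(A/A^p)\simeq Q^i(A)/Q^{i+1}(A)\quad(0<i<n).
\end{equation}
Here $A^p$ is the subring of $p$-th powers, and $F_*^e$ indicates that $a\in A$ acts as $a^{p^e}$.
The ideals $Q^1(A)$ define an ideal $I_X\subset Q_X$, functorial in $X$, and \eqref{identities} and \eqref{graded} give
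\begin{equation}\label{square-zero}
I_X^2=0,\qquad Q_X/I_X=F_*\O_X.
\end{equation}
In particular, \textit{$X$ is $F$-split if and only if it has a splitting which kills $I_X$.}

\begin{lemma}[cf.\ {\cite[Proposition 3.4]{Yob20}}]\label{descent}
Let $h\colon Z\to X$ be a morphism, and let $r\colon h_*\O_Z\to\O_X$ be an $\O_X$-linear map with $r(1)=1$.
If $Z$ is $n$-quasi-$F$-split, then so is $X$.
\end{lemma}

\begin{proof}
For a splitting $\phi$ of $Z$, take the composite $Q_X\to h_*Q_Z\xrightarrow{h_*\phi}h_*\O_Z\xrightarrow{r}\O_X$.
\end{proof}

\section{Ekedahl type theorem for splittings}

We now prove Theorem \ref{main}, starting with the case of a perfect factor.
For a perfect extension of the ground field, the invariance of the height is already in \cite[Proposition 3.4]{Yob20}.

\begin{proposition}\label{perfect}
Let $S$ be a perfect scheme and $Y$ any scheme.
Then the natural map of algebras $\pr_2^*Q_Y\to Q_{S\times Y}$ is an isomorphism.
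Consequently a splitting of $Y$ pulls back to a splitting of $S\times Y$.
\end{proposition}

\begin{proof}
The question is local, so let $S=\Spec P$ and $Y=\Spec B$.
The map is then
\[
P\otimes Q(B)\longrightarrow Q(P\otimes B),\qquad
a\otimes V^i[b]\longmapsto V^i[a^{p^{i+1}}\otimes b].
\]
It sends $P\otimes Q^i(B)$ into $Q^i(P\otimes B)$, so it suffices to check that it is bijective on graded pieces.
By \eqref{graded} and the exactness of $P\otimes-$, the map on the $i$-th piece is induced by
\[
F^{i+1}\otimes\id\colon P\otimes F_*^{i+1}B\longrightarrow F_*^{i+1}P\otimes F_*^{i+1}B=F_*^{i+1}(P\otimes B),
\]
where the equality holds because $k$ is perfect.
This map is bijective because $P$ is perfect, which settles $i=0$.
It carries $P\otimes F_*^{i+1}(B^p)$ onto $P\otimes B^p=(P\otimes B)^p$, which settles $i>0$.
\end{proof}

\begin{theorem}\label{product}
The product of an $F$-split scheme $X$ and an $n$-quasi-$F$-split scheme $Y$ is $n$-quasi-$F$-split.
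\end{theorem}

\begin{proof}
Let $S\to X$ be the perfection of $X$, that is, the relative spectrum of
\[
\mathcal P:=\varinjlim\,(\O_X\xrightarrow{F}F_*\O_X\xrightarrow{F}F_*^2\O_X\xrightarrow{F}\cdots).
\]
As is well known, an $F$-splitting $\sigma\colon F_*\O_X\to\O_X$ yields a retraction $\tau$ of $\O_X\to\mathcal P$: its iterates $\sigma^e\colon F_*^e\O_X\to\O_X$ are $\O_X$-linear and satisfy $\sigma^{e+1}(a^p)=\sigma^e(a)$, so they pass to the colimit.
The scheme $S\times Y$ is $n$-quasi-$F$-split by Proposition \ref{perfect}.
For the affine morphism $h\colon S\times Y\to X\times Y$ we have $h_*\O_{S\times Y}=\pr_1^*\mathcal P$, so Lemma \ref{descent} applies with $r=\pr_1^*\tau$.
\end{proof}

\begin{remark}
Under Proposition \ref{perfect}, the element $V^i[a\otimes b]$ corresponds to $a^{1/p^{i+1}}\otimes V^i[b]$.
So if $\phi$ is the splitting of $Y$, the resulting splitting of $X\times Y$ sends $V^i[a\otimes b]$ to $\sigma^{i+1}(a)\otimes\phi(V^i[b])$.
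This is the formula of \cite[\S4]{Yob23}, obtained here with no relations to verify.
\end{remark}

We turn to the converse.

\begin{theorem}\label{factors}
Let $X$ and $Y$ be nonempty schemes whose product is $n$-quasi-$F$-split.
Then $X$ and $Y$ are $n$-quasi-$F$-split.
If $X$ or $Y$ is quasi-compact, then at least one of them is $F$-split.
\end{theorem}

\begin{proof}
Take a nonempty affine open subset $U=\Spec A$ of $X$ and a $k$-linear map $\lambda\colon A\to k$ with $\lambda(1)=1$.
A splitting of $X\times Y$ restricts to $U\times Y$, and $\pr_{2*}\O_{U\times Y}=A\otimes\O_Y$.
Lemma \ref{descent} with $r=\lambda\otimes\id$ shows that $Y$ is $n$-quasi-$F$-split, and by symmetry so is $X$.
Up to exchanging the factors, the last assertion is the following lemma.
\end{proof}

\begin{lemma}\label{contraction}
Suppose that $X\times Y$ is $n$-quasi-$F$-split, and that $Y$ is quasi-compact and not $F$-split.
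Then $X$ is $F$-split.
\end{lemma}

\begin{proof}
Put $B=\Gamma(Y,\O_Y)$.
Since $Y$ is not $F$-split, the $k$-subspace
\[
J:=\{\psi(1)\mid\psi\in\Hom_{\O_Y}(Q_Y,\O_Y),\ \psi(I_Y)=0\}\subset B
\]
does not contain $1$.
Choose a $k$-linear map $\mu\colon B\to k$ with $\mu(1)=1$ and $\mu(J)=0$.

Let $\Phi$ be a splitting of $X\times Y$.
We denote sections of $Q_X$ and $Q_Y$ and their pullbacks to the product by the same letters.
For an affine open subset $U=\Spec A$ of $X$, we have
\[
\Gamma(U\times Y,\O_{X\times Y})=\Gamma(Y,A\otimes\O_Y)=A\otimes B,
\]
because global sections on a quasi-compact space commute with direct sums.
The $A$-linear maps
\[
\phi\colon Q(A)\longrightarrow A,\qquad \phi(x)=(\id\otimes\mu)\,\Phi(x)
\]
are compatible with shrinking $U$ and send $1$ to $1$.
They therefore define a splitting of $X$, and it remains to show that it kills $I_X$.

Let $x\in I_X(U)$ and let $\lambda\colon A\to k$ be any $k$-linear map.
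The $\O_Y$-linear map
\[
\psi\colon Q_Y\longrightarrow\O_Y,\qquad\psi(y)=(\lambda\otimes\id)\,\Phi(xy)
\]
kills $I_Y$, because $I_{X\times Y}^2=0$ by \eqref{square-zero}.
Hence $\psi(1)\in J$, and
\[
\lambda(\phi(x))=(\lambda\otimes\mu)\,\Phi(x)=\mu(\psi(1))=0.
\]
As $\lambda$ is arbitrary, $\phi(x)=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Applications}

\subsection{Height of a product}

\begin{corollary}
Let $X$ and $Y$ be nonempty schemes, one of which is quasi-compact. Then
\[
\sht(X\times Y)=
\begin{cases}
\max\{\sht(X),\sht(Y)\}&\text{if $X$ or $Y$ is $F$-split},\\
\infty&\text{otherwise}.
\end{cases}
\]
In particular, a quasi-compact scheme $X$ is $F$-split as soon as $X\times X$ is quasi-$F$-split.
\end{corollary}

\begin{proof}
Theorem \ref{product} gives the inequality $\leq$, and Theorem \ref{factors} gives $\geq$.
\end{proof}

Self products are the source of the applications to klt Fano fourfolds, dense $F$-pure type and Hilbert schemes in \cite[\S5]{Yob23}.

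\subsection{Abelian varieties}\label{abelian-section}

Finally we apply \S\ref{prelim} to cup products.
Yobuko's proof of Theorem \ref{abelian} below goes through the slopes of crystalline cohomology in degree $g$ and Nakkajima's finiteness theorem for the Witt vector cohomology of quasi-$F$-split schemes.
We use instead two classical facts about an abelian variety $X$ of dimension $g$ and $p$-rank $f$.
\begin{enumerate}
\item[(a)] The ring $H^*(X,\O_X)$ is the exterior algebra on the $g$-dimensional space $H:=H^1(X,\O_X)$ \cite[Chapter VII]{SerreBook}.
The space $H$ is the direct sum of a subspace of dimension $f$ on which $F$ is bijective and a subspace on which $F$ is nilpotent \cite[\S15]{Mum}.
\item[(b)] The $W(k)$-module $M:=\varprojlim_mH^1(X,W_m\O_X)$ is free of rank $2g-f$, the operator $V$ is nilpotent on $N:=M/pM$, and the projection $M\to H$, $\xi\mapsto\bar\xi$, induces $M/VM\simeq H$.
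Indeed, $M$ is the Cartier module of the formal group of the dual abelian variety \cite[II, Corollary 4.3]{AM}, which has height $2g-f$ \cite[\S15]{Mum}; see also \cite[Th\'eor\`eme 2]{Serre58}.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 3.2]{Yob23}}]\label{abelian}
The height $\sht(X)$ equals $1$ for $f=g$, equals $2$ for $f=g-1$, and is infinite for $f\leq g-2$.
\end{theorem}

\begin{proof}
Since $M$ is torsion free and $FV=VF=p$, on $N$ we have $\ker F=VN$ and $\ker V=FN$.
By (b), $\dim VN=g-f$.
We multiply elements of $M$ in the ring $H^*(X,W_n\O_X)$, where \eqref{identities} still holds by functoriality of the cup product.

Let $f\leq g-2$ and let $n$ be arbitrary.
It suffices to find $\xi,\eta\in M$ such that $\bar\xi,\bar\eta$ are linearly independent and $F\xi\cdot F\eta$ is divisible by $p$.
Then $s$ kills the nonzero class $\bar\xi\bar\eta\in H^2(X,\O_X)$, so $s$ has no retraction.

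If $V^2N=0$, then $VN\subset FN$, and we choose $\xi,\eta$ so that $F\xi,F\eta$ give independent elements of $VN$.
Then $\bar\xi,\bar\eta$ are independent because $F$ kills $VN$, and $p$ divides $F\xi\cdot F\eta$ by \eqref{identities}.

If $V^2N\neq0$, then $V^2N$ meets $\ker V=FN$ nontrivially, since $V$ is nilpotent.
So there are $\xi,\zeta\in M$ with $F\xi\equiv V^2\zeta\not\equiv0$ modulo $p$, and in particular $\bar\xi\neq0$.
By (a), the kernel of $F^2$ on $H$ has dimension at least two, so it contains some $\bar\eta$ independent of $\bar\xi$.
Then $F^2\eta\in VM$, hence $F^3\eta\in pM$, and
\[
F\xi\cdot F\eta\equiv V^2\zeta\cdot F\eta=V^2(\zeta\cdot F^3\eta)\equiv0\pmod p.
\]

For the remaining cases, note that $Q_X$ is coherent and $\omega_X\simeq\O_X$.
By Serre duality, $X$ is $n$-quasi-$F$-split if and only if $s\colon H^g(X,\O_X)\to H^g(X,Q_X)$ is nonzero.
For $n=1$ this map is $\wedge^gF$, so $X$ is $F$-split exactly when $f=g$.

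Let $f=g-1$ and $n=2$.
Now $VN$ is a line, so it is killed by $V$ and lies in $FN$.
Choose $\xi,\zeta\in M$ with $F\xi=V\zeta\notin pM$.
Then $\zeta\notin FM=FM+VM$, that is, $\bar\zeta\notin FH$.
Let $\eta$ be the product of lifts of a basis of the part of $H$ on which $F$ is bijective.
By (a), $\bar\zeta\cdot F^2\bar\eta\neq0$ in $H^g(X,\O_X)$.
With $v\colon\O_X\to W_2\O_X$ given by $a\mapsto(0,a)$, we have
\[
F(\xi\eta)=V\zeta\cdot F\eta=v(\bar\zeta\cdot F^2\bar\eta)\quad\text{in }H^g(X,W_2\O_X).
\]
This class is nonzero: the restriction $R\colon H^*(X,W_2\O_X)\to H^*(X,\O_X)$ is surjective by (a) and (b), so $v$ is injective on cohomology.
Moreover $p=vFR$ vanishes on $H^g(X,W_2\O_X)$, because $F=0$ on $H^g(X,\O_X)$.
As $H^g(X,-)$ is right exact, it follows that $H^g(X,Q_X)=H^g(X,W_2\O_X)$.
Thus $s(\bar\xi\bar\eta)=F(\xi\eta)\neq0$.
\end{proof}

An abelian variety is ordinary exactly when $f=g$ \cite[\S7]{BK}, and Hodge-Witt exactly when $f\geq g-1$ \cite[Corollary 6.3.16]{Ill}.
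So for abelian varieties these two conditions coincide with $F$-splitting and quasi-$F$-splitting respectively, which is \cite[Theorem 1.1]{Yob23}.

\end{document}
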